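\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[bookmarks=true]{hyperref}

\title{The automorphism group of the superspecial isogeny graph in dimension at least two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{prop}{Proposition}
\newtheorem{lema}{Lemma}
\newtheorem{teo}{Theorem}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sp}{\operatorname{Sp}}
\newcommand{\GSp}{\operatorname{GSp}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\df}{\operatorname{def}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cD}{{\mathcal D}}
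\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cR}{{\mathcal R}}

\begin{document}
\maketitle

\begin{abstract}
\noindent
For every $g\geq 2$, every prime $\ell$ and all sufficiently large primes $p$, we prove that Frobenius is the only non trivial automorphism of the graph of $(\ell,\dots,\ell)$-isogenies between superspecial principally polarized abelian varieties of dimension $g$ in characteristic $p$.
\end{abstract}

\section{Introduction}
In \cite{Ogg}, Ogg proved that the Fricke involution is the only non trivial automorphism of $X_0(p)$ when $p\neq 37$ is a prime and the genus is $>1$. This involution acts as Frobenius on the supersingular points in characteristic $p$. These points are also the vertices of the supersingular $\ell$-isogeny graph, on which Charles, Goren and Lauter based their hash function \cite{CGL}, and one can ask whether this graph has other symmetries. In \cite{Mayo}, Mayo showed that it has none under a hypothesis on the Hecke operator $T_\ell$ at level $p$.

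In this paper we study the same question in higher dimension. Let $\ell\neq p$ be primes. The graph $Y_g(\ell,p)$ has as vertices the isomorphism classes of principally polarized abelian varieties of dimension $g$ over $\overline{\F}_p$ that are superspecial, i.e. isomorphic, without polarization, to a product of supersingular elliptic curves. Two distinct vertices are adjacent when one of them is the quotient of the other by a maximal isotropic subgroup of its $\ell$-torsion. For $g=\ell=2$, this is the Richelot isogeny graph used in \cite{CDS}. We forget loops and multiplicities, which can only enlarge the group of permutations of the vertices that preserve the graph. The Frobenius twist $\sigma\colon A\mapsto A^{(p)}$ is always an automorphism.

The local structure of these graphs near vertices with extra automorphisms is described, mainly for $g=2$, in \cite{FS} and \cite{XOZ}. The next theorem collects the main known facts on their global structure.

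\begin{teo}\label{known} Fix an integer $g\geq 2$ and a prime $\ell$, and let $p$ vary. Then,
\begin{itemize}
\item[\rm{(i)}] The number of vertices of $Y_g(\ell,p)$ has order of magnitude $p^{g(g+1)/2}$ {\rm (\cite{HI}, \cite{Ek})}.
\item[\rm{(ii)}] The graph $Y_g(\ell,p)$ is connected {\rm (\cite{JZ})}.
\item[\rm{(iii)}] The spectral gap of the random walk by $(\ell,\dots,\ell)$-isogenies is bounded below independently of $p$ {\rm (\cite{ATY})}.
\end{itemize}
\end{teo}

As far as we know, the automorphism group has not been determined for any fixed pair $(g,\ell)$ and infinitely many $p$. Our main result determines it in every dimension $g\geq 2$, without any hypothesis on Hecke operators.

\begin{teo}\label{main} Let $g\geq 2$ and let $\ell$ be a prime. There is a constant $p_0(g,\ell)$ such that, for all primes $p>p_0(g,\ell)$, the group $\Aut(Y_g(\ell,p))$ has order $2$ and is generated by $\sigma$.
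\end{teo}

In fact, the graph does not even have other approximate symmetries. For a permutation $u$ of the vertices, let $\df(u)$ be the number of vertices $x$ such that $u$ does not map the set of neighbours of $x$ onto the set of neighbours of $u(x)$.

\begin{teo}\label{main2} Let $g\geq 2$ and let $\ell$ be a prime. There is a constant $C(g,\ell)$ with the following property for all sufficiently large primes $p$. If a permutation $u$ of the vertices of $Y=Y_g(\ell,p)$ satisfies $\df(u)\leq |Y|/(\log p)^6$, then $u$ coincides with the identity or with $\sigma$ outside a set of at most $C(g,\ell)\df(u)$ vertices.
\end{teo}

We do not compute $p_0(g,\ell)$, and our method does not apply to $g=1$.

The graph is a quotient of a graph drawn in the Bruhat-Tits building of $\Sp_{2g}(\Q_\ell)$, and the automorphisms of this building are known by the work of Tits \cite{Tits}. The difficulty is that the quotient map is not a covering: it folds the building and creates new short cycles near the abelian varieties that have endomorphisms of small degree. Hence, there is no formal reason for an automorphism of the quotient to lift.

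Section 2 contains the notation and the description of the graph by lattices, and section 3 contains four auxiliary lemmas. In section 4, we prove Theorem \ref{main2} for permutations that fix most vertices. The key point is Proposition \ref{separation}, which separates any two vertices, however special they are. It rests on Lemma \ref{form}, a higher dimensional form of the fact that the endomorphisms of small degree of a supersingular elliptic curve commute (cf. \cite{GL}). In section 5, we reduce the general case to this one. There we follow the pattern of Mostow's rigidity theorem in higher rank \cite{Mostow}, passing from flats to projective geometry, and we discard a small exceptional set, as Eskin and Farb do in \cite{EF}. We work at the finite precision $\ell^D$, where $D$ is a large multiple of $\log p$. This is small enough for most flats of size $D$ to miss the special vertices, and large enough for congruences between traces of endomorphisms to be equalities.

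\section{Notation and general facts}

The integer $g\geq 2$ and the prime $\ell$ are fixed, and $p$ is always a prime that is large in terms of them. We use the following notation.
\begin{itemize}
\item[(i)] The letters $c$ and $C$ denote positive constants that may change at each occurrence. Unless otherwise stated, they depend only on $g$ and $\ell$, as do the constants implied in $O$ and $\asymp$. The symbol $o(1)$ refers to $p\to\infty$. We put $\delta=g(g+1)/2$.

\item[(ii)] $Y=Y_g(\ell,p)$. The distance in any graph is denoted by $d$.

\item[(iii)] $E$ is a supersingular elliptic curve over $\F_p$, and $A_0=E^g$ has the product polarization. Its Frobenius endomorphism $\Pi$ satisfies $\Pi^2=-p$. Endomorphisms are taken over $\overline{\F}_p$.

\item[(iv)] $\cD=\End(A_0)\otimes\Q$, with the Rosati involution $\dagger$. It is a central simple algebra of dimension $4g^2$, ramified only at $p$ and $\infty$, and $\cR=\End(A_0)[1/\ell]$ is a maximal $\Z[1/\ell]$-order. We put
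$$\Gamma^+=\{\gamma\in\cR\colon \gamma^\dagger\gamma\in\ell^\Z\}\,,\qquad \Gamma=\{\gamma\in\cR\colon \gamma^\dagger\gamma=1\}\,.$$

\item[(v)] $T$ is the $\ell$-adic Tate module of $A_0$ and $V=T\otimes\Q_\ell$, with the Weil pairing $\langle\ ,\ \rangle$ viewed with values in $\Q_\ell$. Thus, $\cD\otimes\Q_\ell=\End(V)$. The trace on $V$ is denoted by $\tr$, and $G=\Sp(V)$.

\item[(vi)] A lattice $L\subset V$ is \emph{special} if it is homothetic to its dual. The graph $\cB$ has as vertices the homothety classes of special lattices. The neighbours of $L$ are the classes of the lattices $N$ such that $L\subset N\subset\ell^{-1}L$ and $N/L$ is Lagrangian in $\ell^{-1}L/L$. We often write a lattice for its class. If $L$ is self-dual, $K_L$ is its stabilizer in $G$, with its Haar probability measure.

\item[(vii)] Given a symplectic basis $e_1,\dots,e_g,e_1^*,\dots,e_g^*$ of $V$ and integers $a_1,\dots,a_g$ of the same parity,
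$$\Lambda(a_1,\dots,a_g)=\bigoplus_{i=1}^g\left(\ell^{\lceil -a_i/2\rceil}\Z_\ell\, e_i\oplus\ell^{\lceil a_i/2\rceil}\Z_\ell\, e_i^*\right).$$

\item[(viii)] For $t\geq0$, a special lattice $L$ and a Lagrangian subspace $\xi\subset V$, we put $L[\xi,t]=L+\ell^{-t}(\xi\cap L)$. For a self-dual lattice $L$ and a primitive vector $v\in L$, we put
$$L(v,t)=\ell^{-t}\Z_\ell\, v+\{w\in L\colon \langle v,w\rangle\in\ell^t\Z_\ell\}\,.$$
This lattice is self-dual and depends only on the class of $v$ in $\PP(L/\ell^{2t}L)$, the set of primitive vectors modulo units. The lattices $L(v,1)$ are the \emph{Kneser neighbours} of $L$.
\end{itemize}

If $L=\Lambda(0,\dots,0)$ and $\xi$ is spanned by $e_1,\dots,e_g$, then $L[\xi,t]$ is homothetic to $\Lambda(t,\dots,t)$ and $L(e_1,t)=\Lambda(2t,0,\dots,0)$. By the Cartan decomposition, any two vertices of $\cB$ have the form $\Lambda(a)$ and $\Lambda(a')$ for some symplectic basis, and their distance is $\max|a_i-a_i'|$. In particular, two self-dual lattices are at even distance, and
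\begin{equation}\label{distance}
d(L,L')\leq 2t\iff \ell^tL'\subset L\iff\langle L,L'\rangle\subset\ell^{-t}\Z_\ell\,.
\end{equation}

We recall the uniformization of $Y$ (cf. \cite{JZ}, \cite{ATY}). A special lattice $L\supset T$ defines the abelian variety $A_0/(L/T)$ with a principal polarization. This gives a map $\pi\colon\cB\to Y$ whose fibres are the orbits of $\Gamma^+$. The neighbours of $\pi(L)$ are the images of the neighbours of $L$, other than $\pi(L)$ itself. So $\pi$ maps the ball of radius $t$ about $L$ onto the ball of radius $t$ about $\pi(L)$. The endomorphism ring of $\pi(L)$ is $\cR\cap\End(L)$. Hence, if $\gamma\in\Gamma^+$ and $d(L,\gamma L)=t$, then the product of $\gamma$ by a suitable power of $\ell$ is an endomorphism $\alpha$ of $\pi(L)$ with $\alpha^\dagger\alpha=\ell^t$. Since $\Pi$ acts on $V$ as the Frobenius of $\F_p$,
\begin{equation}\label{frob}
\pi(\Pi L)=\sigma(\pi(L))\,.
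\end{equation}

By strong approximation, every vertex of $Y$ is the image of a self-dual lattice. Thus, $Y=\Gamma\backslash G/K_T$, where $\Gamma$ is discrete and cocompact in $G$. Let $\mu$ be the image on $Y$ of the invariant probability measure on $\Gamma\backslash G$. Then $\mu(x)$ is proportional to $1/|\Aut(x)|$. Since $\Aut(x)$ acts faithfully on the $\ell^2$-torsion,
$$\mu(x)\asymp 1/|Y|\asymp p^{-\delta}\quad\text{for all }x\in Y\,.$$

Finally, we will use the following case of Oh's quantitative form of property (T) \cite[Theorem 1.1]{Oh}. In any unitary representation of $G$ without nonzero invariant vectors, the average over a double coset $K_ThK_T$ with $d(T,hT)=t$ has norm at most
\begin{equation}\label{oh}
\Xi(t)=\ell^{-t/2}\left(1+t\,\frac{\ell-1}{\ell+1}\right).
\end{equation}
Note that $\Xi(2)<1$ and $\Xi(t)\to0$. For a subgroup $\Gamma_1$ of $\Gamma$, this applies to the orthogonal complement of the constants in $L^2(\Gamma_1\backslash G)$ when the index is finite, and to the whole space otherwise.

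\section{Preliminary results}
The first two lemmas concern endomorphisms of small degree, and the other two concern lattices.

A vertex $x$ of $Y$ is \emph{generic} if all its endomorphisms $\alpha$ satisfying $\alpha^\dagger\alpha=\ell^t$ with $0\leq t\leq 8$ are integers. In this case, $\Aut(x)=\{\pm1\}$ and $\pi$ is injective on the ball of radius $4$ about any lattice $L$ over $x$. Indeed, if $\gamma\in\Gamma^+$ sends a vertex of this ball into the ball, then $d(L,\gamma L)\leq 8$ and $\gamma$ is a scalar.

\begin{lema}\label{generic}
The number of vertices of $Y$ that are not generic is $O(|Y|/p)$.
\end{lema}
\noindent{\bf Proof.} Let $\cA$ be the moduli scheme over $\Z[1/\ell,\zeta_{\ell^2}]$ of principally polarized abelian varieties of dimension $g$ with symplectic level $\ell^2$ structure. By \cite[Chapters IV and V]{FC}, it is open in a smooth projective scheme $\overline{\cA}$, with geometrically irreducible fibres of dimension $\delta$, over which the universal abelian scheme extends to a semi-abelian scheme. Let $\cL$ be the Lie algebra of the latter. Choose a very ample bundle $\cO(1)$ such that $\cL(1)$ and $\cL^\vee(1)$ are globally generated.

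The endomorphisms $\alpha\notin\Z$ with $\alpha^\dagger\alpha=\ell^t$ and $t\leq 8$ are parametrized by a scheme of finite type over $\cA$. Its image misses the generic point, because the generic abelian variety in characteristic $0$ has endomorphism ring $\Z$. So this image lies in a hypersurface section of $\overline{\cA}$ that does not depend on $p$. For large $p$, the fibre $H$ of this hypersurface over $\overline{\F}_p$ has dimension $\delta-1$ and bounded degree.

An abelian variety is superspecial if, and only if, the $p$-th power map on its Lie algebra is zero (cf. \cite{Oort}). In characteristic $p$, this is a map of bundles $\cL^{(p)}\to\cL$. Its source is a quotient of a sum of copies of $\cO(-p)$, and its target is a subbundle of a sum of copies of $\cO(1)$. Hence, its zero locus is defined by sections of $\cO(p+1)$. The superspecial points are finite in number, so they are isolated in this locus. By B\'ezout's theorem, at most $(p+1)^{\delta-1}\deg H$ of them lie on $H$. \hfill $\Box$

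\vskip 0.2cm
The next lemma holds at all vertices.

\begin{lema}\label{form}
Let $r\geq0$ and assume that $p$ is large in terms of $g,\ell$ and $r$. For every special lattice $L$, there is a symmetric bilinear form $b$ on $V$ such that
\begin{itemize}
\item[\rm{(i)}] $b(\gamma v,\gamma w)=\gamma^\dagger\gamma\cdot b(v,w)$ for all $\gamma\in\Gamma^+$ with $d(L,\gamma L)\leq r$.
\item[\rm{(ii)}] The restriction of $b$ to some Lagrangian subspace of $V$ is nondegenerate.
\end{itemize}
\end{lema}
\noindent{\bf Proof.} Put $A=\pi(L)$ and let $\alpha_1,\dots,\alpha_s$ be all the endomorphisms of $A$ such that $\alpha_i^\dagger\alpha_i=\ell^{t_i}$ with $0\leq t_i\leq r$. It suffices to obtain (i) for them. Their number is bounded in terms of $g,\ell$ and $r$, because each one is determined by its kernel up to an automorphism.

By \cite{Procesi}, there is an integer $m$, depending only on $g$, such that a semisimple tuple of $2g\times2g$ matrices over $\overline{\Q}_\ell$ is determined up to conjugation by the traces of its words of length at most $m$. For these words $w$, the traces $\tr w(\alpha)$ are integers bounded in terms of $g,\ell$ and $r$. Consider the following system with integer coefficients, whose unknowns are $g\times g$ matrices $X_i$ and $X_i'$:
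\begin{equation}\label{system}
{}^tX_i'\,X_i=\ell^{t_i}\quad(1\leq i\leq s)\,,\qquad \operatorname{trace}w(X)+\operatorname{trace}w(X')=\tr w(\alpha)\quad(|w|\leq m)\,.
\end{equation}
The Hodge filtration on $H^1_{\rm dR}(A)$ shows that, for every endomorphism $\alpha$, the integer $\tr\alpha$ is congruent modulo $p$ to the sum of the traces of $\alpha$ and $\alpha^\dagger$ on $\Lie A$. So (\ref{system}) has a solution over $\overline{\F}_p$: take the matrix of $\alpha_i$ on $\Lie A$ and the transpose of the matrix of $\alpha_i^\dagger$. Only finitely many systems (\ref{system}) occur when $p$ and $L$ vary. By the Nullstellensatz, those without solutions over $\overline{\Q}$ have no solutions in large characteristic. Therefore, (\ref{system}) has a solution over $\overline{\Q}$, and we may replace it by its semisimplification.

The $\Q$-algebra generated by the $\alpha_i$ is stable under the positive involution $\dagger$ and, thus, is semisimple. Hence, the tuple $(\alpha_i)$ is conjugate over $\overline{\Q}_\ell$ to $(X_i\oplus X_i')$. The matrix $X_i\oplus X_i'$ multiplies the nondegenerate quadratic form $(x,x')\mapsto{}^tx'x$ by $\ell^{t_i}$. Condition (i) defines a vector space over $\Q_\ell$, and nondegeneracy is a Zariski open condition. So there is a nondegenerate form $b$ over $\Q_\ell$ satisfying (i).

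Part (ii) holds for every nondegenerate $b$. Indeed, write $b(v,w)=\langle v,\theta w\rangle$ and choose $v$ such that neither $v$ nor $\theta^{-1}v$ is isotropic for $b$. The vectors $v$ and $\theta v$ span a symplectic plane. Let $V_1$ be its symplectic complement. The orthogonal of $V_1$ for $b$ is spanned by $v$ and $\theta^{-1}v$, and $b(v,\theta^{-1}v)=0$. Hence, $b$ is nondegenerate on $V_1$. By induction, it is nondegenerate on a Lagrangian subspace $\xi_1$ of $V_1$, and so on $\Q_\ell\, v\oplus\xi_1$. \hfill $\Box$

\vskip 0.2cm
Next, we show how the lattices $L(v,t)$ can be recognized from small balls of $\cB$.

\begin{lema}\label{kneser}
Let $L$ be a self-dual lattice. Then,
\begin{itemize}
\item[\rm{(i)}] Among the vertices at distance $2$ from $L$, the Kneser neighbours are those with the largest number of neighbours in common with $L$.
\item[\rm{(ii)}] The distance between $L(v,1)$ and $L(w,1)$ is $4$ if $\langle v,w\rangle$ is a unit, and is at most $2$ otherwise.
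\item[\rm{(iii)}] Let $L=L_0,L_1,\dots,L_t$ be successive Kneser neighbours with $d(L_{i-1},L_{i+1})=4$ for $0<i<t$. There is a primitive vector $v\in L$ such that $L_i=L(v,i)$ for all $i$, and its class in $\PP(L/\ell^tL)$ is unique.
\end{itemize}
\end{lema}
\noindent{\bf Proof.} If $L_1$ is self-dual and $d(L,L_1)=2$, then $(L+L_1)/L$ is an isotropic subspace of $\ell^{-1}L/L$ of some dimension $j\geq1$. The common neighbours correspond to the Lagrangian subspaces containing it, and their number is strictly decreasing in $j$. The Kneser neighbours are the lattices with $j=1$. This proves (i), and (ii) follows from (\ref{distance}).

In (iii), the vector $v$ generates the image of $\ell^tL_t$ in $L/\ell^tL$, which gives the uniqueness. For the existence, assume that $L_i=L(e_1,i)$ for $i\leq t$, where $t\geq 1$ and $e_1$ is part of a symplectic basis of $L$, and let $L_{t+1}=L_t(w,1)$ be a further term. Since $L_{t-1}=L_t(\ell^te_1^*,1)$, by (ii) we may scale $w$ so that $w=\ell^{-t}e_1+z+a\,\ell^te_1^*$, where $a\in\Z_\ell$ and $z\in L$ is orthogonal to $e_1$ and $e_1^*$. Define $h\in G$ by
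$$h(e_1)=\ell^tw\,,\qquad h(e_1^*)=e_1^*\,,\qquad h(y)=y+\ell^t\langle y,z\rangle e_1^*\quad\text{for }y\perp e_1,e_1^*\,.$$
Then $h$ stabilizes $L_0,\dots,L_t$ and sends $L(e_1,t+1)=L_t(\ell^{-t}e_1,1)$ to $L_{t+1}$. So we can take $v=h(e_1)$. \hfill $\Box$

\vskip 0.2cm
The last lemma is von Staudt's proof of the fundamental theorem of projective geometry, together with a count of the points that it uses. Let $L$ and $L'$ be self-dual lattices, let $D\geq1$ and let $\cC$ be a set of primitive vectors of $L$. A map $F\colon\cC\to\PP(L'/\ell^DL')$ is \emph{faithful} if $\langle F(v),F(w)\rangle$ is zero in $\Z/\ell^D\Z$ whenever $\langle v,w\rangle=0$, and is a unit whenever $\langle v,w\rangle$ is a unit.

\begin{lema}\label{staudt}
There is a set $\cC_0$ of primitive vectors of $L$ and, for each faithful map $F_0$ on $\cC_0$, an element $\varphi\in\GSp(V)$ with $\varphi L=L'$, such that the following holds. Every point of $\PP(L/\ell^{2D}L)$ has a representative $v$ and a set $\cC_v\supset\cC_0\cup\{v\}$ of $O(D)$ vectors, both independent of $F_0$, such that every faithful extension $F$ of $F_0$ to $\cC_v$ satisfies $F(v)=\varphi(v)$.
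\end{lema}
\noindent{\bf Proof.} Assume that $v_1,\dots,v_k$ are independent modulo $\ell$ and that $w$ is a primitive vector in their span. Complete them to a basis $v_1,\dots,v_{2g}$ of $L$, and let $v_j^\vee$ be the dual basis for the pairing. If $F$ is faithful on the set formed by these two bases and $w$, then the matrix $(\langle F(v_i^\vee),F(v_j)\rangle)$ is diagonal and invertible, and $F(w)$ is orthogonal to $F(v_j^\vee)$ for $j>k$. Hence,
\begin{equation}\label{span}
F(v_1),\dots,F(v_k)\text{ are independent modulo $\ell$ and $F(w)$ lies in their span.}
\end{equation}
Each use of (\ref{span}) requires at most $4g+1$ vectors. The sets $\cC_0$ and $\cC_v$ consist of the vectors required below.

Fix a symplectic basis of $L$ and write $e_{g+i}=e_i^*$. By (\ref{span}), the $F(e_i)$ form a basis, and $F(e_1+e_i)$ is a combination of $F(e_1)$ and $F(e_i)$ with unit coefficients. So there is an isomorphism $\varphi\colon L/\ell^DL\to L'/\ell^DL'$ that agrees with $F$ at all $e_i$ and at $e_1+e_i$ for $i>1$. We say that $w$ is \emph{correct} if $F(w)=\varphi(w)$, and we denote spans by square brackets. For distinct indices $i,j>1$, the property (\ref{span}) gives the following rules.
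\begin{enumerate}
\item The vector $e_i-e_j$ is correct, because it lies in $[e_i,e_j]$ and in $[e_1+e_i,e_1+e_j]$.
\item If $e_1+te_i$ is correct, so is $e_1+te_j$, which lies in $[e_1,e_j]$ and in $[e_1+te_i,e_i-e_j]$.
\item If $e_1+t_ie_i$ is correct for all $i>1$, so is $e_1+\sum_{i>1}t_ie_i$. Indeed, for each $i$ it lies in the span of $e_1+t_ie_i$ and the $e_k$ with $k\neq1,i$.
\item If $e_1+se_2$ and $e_1+te_2$ are correct, so is $e_1+se_2+te_3$ by the last two rules. Then so is $e_1+(s+t)e_2$, which lies in $[e_1,e_2]$ and in $[e_1+se_2+te_3,e_2-e_3]$.
\item The vector $e_i+e_j$ is correct, because it lies in $[e_i,e_j]$ and in $[e_1,e_1+e_i+e_j]$.
\end{enumerate}
By the last rule, any index can play the role of $1$. Hence, a bounded number of steps shows that $e_i\pm e_j$ is correct for all $i\neq j$, and these steps define $\cC_0$. The map $\varphi$ preserves orthogonality between the vectors of the basis, and between $e_i+e_j$ and $e_i^*-e_j^*$ for $i<j\leq g$. Thus, it is a symplectic similitude modulo $\ell^D$. Since $\GSp_{2g}$ is smooth over $\Z_\ell$, it lifts to a similitude from $L$ onto $L'$.

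Every point of $\PP(L/\ell^{2D}L)$ has a representative $v$ with one coordinate equal to $1$ and the others integers in $[0,\ell^{2D})$. Each of these integers is obtained from $0$ and $1$ by $O(D)$ additions, following its binary expansion. So $O(D)$ steps show that $v$ is correct. \hfill $\Box$

\section{Permutations with many fixed points}

Let $b$ be a symmetric form on $V$ that is nondegenerate on some Lagrangian subspace. We attach to it a function $\Phi$ on $\cB$. Let $W$ be the ring of Witt vectors of $\overline{\F}_\ell$. For a special lattice $L$ with $\langle L,L\rangle=\ell^a\Z_\ell$ and a Lagrangian subspace $\xi$ of $V\otimes W$, choose a basis $v_1,\dots,v_g$ of $\xi\cap(L\otimes W)$ and put
$$\Phi_\xi(L)=\ord_\ell\det(b(v_i,v_j))-g\,a\,,\qquad \Phi(L)=\min_\xi\Phi_\xi(L)\in\Z\,.$$
These numbers depend only on the homothety class of $L$. The function $\Phi$ is invariant under every similitude of $V$ that multiplies $b$ and the pairing by the same factor.

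\begin{lema}\label{phi}
Let $L$ be a special lattice. Then,
\begin{itemize}
\item[\rm{(i)}] Every neighbour $N$ of $L$ satisfies $|\Phi(N)-\Phi(L)|\leq g$.
\item[\rm{(ii)}] At most one neighbour $N$ of $L$ satisfies $\Phi(N)=\Phi(L)+g$.
\item[\rm{(iii)}] There is a Lagrangian subspace of $L/\ell L$ such that all Lagrangian subspaces $\xi$ of $V$ reducing to it satisfy $\Phi(L[\xi,t])=\Phi(L)-g\,t$ for all $t\geq0$.
\end{itemize}
\end{lema}
\noindent{\bf Proof.} Write a neighbour as $L\subset N\subset\ell^{-1}L$ and put $\eta=\ell N/\ell L$. If $\overline\xi$ is the reduction of $\xi\cap(L\otimes W)$, the definition gives
\begin{equation}\label{step}
\Phi_\xi(N)=\Phi_\xi(L)+g-2\dim(\overline\xi\cap\eta)\,,
\end{equation}
and (i) follows.

Let $X$ be the Lagrangian Grassmannian of $L$. It is smooth over $\Z_\ell$, and the Picard group of its geometric special fibre is generated by the Pl\"ucker bundle $\cO(1)$. The determinant of $b$ on the tautological subbundle is a nonzero section of $\cO(2)$ on the generic fibre. Multiply it by a power of $\ell$ to get a section $P$ over $X$ with nonzero reduction $\overline P$. Then
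$$\Phi_\xi(L)=\Phi(L)+\ord_\ell P(\xi)\,.$$

Assume that $\Phi(N)=\Phi(L)+g$. Let $\Sigma_\eta$ be the set of Lagrangian subspaces over $\overline{\F}_\ell$ that meet $\eta$ non trivially. It is a hyperplane section and, thus, a prime divisor. By (\ref{step}), we have $\ord_\ell P(\xi)\geq2$ whenever $\overline\xi\in\Sigma_\eta$. So $\overline P$ vanishes on $\Sigma_\eta$. It vanishes to order at least $2$, since a zero of $\overline P$ with nonzero differential has a lift $\xi$ with $\ord_\ell P(\xi)=1$. Therefore, the divisor of $\overline P$ is $2\Sigma_\eta$. This determines $\eta$, because for $\eta'\neq\eta$ any vector of $\eta$ outside $\eta'$ lies in a Lagrangian complement of $\eta'$. We have proved (ii).

For (iii), it suffices to find a point of $X(\F_\ell)$ at which $\overline P$ does not vanish. Indeed, any $\xi$ reducing to it has $\Phi_\xi(L[\xi,t])=\Phi(L)-g\,t$ by (\ref{step}), and we conclude by (i).

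Choose a basis $S_1,\dots,S_\delta$ of the symmetric $g\times g$ matrices over $\F_\ell$ formed by matrices of rank one, and parametrize the open cell of $X_{\F_\ell}$ by the graphs of the matrices $\sum s_jS_j$. The Pl\"ucker coordinates have degree at most $1$ in each $s_j$. Since $\overline P$ is integral over the ring generated by these coordinates, it has degree at most $2$ in each $s_j$. Thus, it defines a nonzero form of multidegree $(2,\dots,2)$ on $(\PP^1)^\delta$. As $|\PP^1(\F_\ell)|\geq3$, this form is nonzero at some point of $\PP^1(\F_\ell)^\delta$. By the equation of integral dependence, some homogenized Pl\"ucker coordinate is also nonzero there. So the rational map from $(\PP^1)^\delta$ to $X_{\F_\ell}$ is defined at this point, and its value is the point that we need. \hfill $\Box$

\vskip 0.2cm
For $x=\pi(L)$, a \emph{random $t$-quotient} of $x$ is the vertex $\pi(L[\xi,t])$, where $\xi$ is chosen with the invariant probability measure on the Lagrangian Grassmannian of $L$. It is the quotient of $x$ by a random maximal isotropic subgroup of the $\ell^t$-torsion isomorphic to $(\Z/\ell^t\Z)^g$, so its law does not depend on $L$.

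\begin{prop}\label{separation}
There is a constant $c>0$, independent of $t$, with the following property for $p$ large in terms of $g,\ell$ and $t$. Any two distinct vertices of $Y$ can be named $x$ and $x'$ in such a way that a random $t$-quotient $y$ of $x$ satisfies $d(y,x')>t$ with probability at least $c$.
\end{prop}
\noindent{\bf Proof.} The statement is clear when $d(x,x')>2t$. Otherwise, choose lattices $L$ and $L'$ over $x$ and $x'$ with $d(L,L')\leq2t$. Apply Lemma \ref{form} to $L$ with $r=4t$, and let $\Phi$ be the function attached to the form $b$. If $\gamma\in\Gamma^+$ satisfies $d(L,\gamma L')\leq2t$ or $d(L',\gamma L)\leq2t$, then $d(L,\gamma L)\leq4t$ and $\gamma$ preserves $\Phi$. Hence, $\Phi$ takes the value $\Phi(L')$ at all lattices over $x'$ within distance $2t$ of $L$, and the same holds with $x$ and $x'$ exchanged. We may assume that $\Phi(L)\leq\Phi(L')$.

With probability at least $c$, the subspace $\xi$ is as in Lemma \ref{phi} (iii). Put $N=L[\xi,t]$, so that $\Phi(N)=\Phi(L)-g\,t$. Assume that $d(\pi(N),x')\leq t$. Then there is a lattice $L''$ over $x'$ with $d(N,L'')\leq t$, and
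$$\Phi(L'')=\Phi(L')\geq\Phi(N)+g\,t\,.$$
By Lemma \ref{phi} (i), a shortest path from $N$ to $L''$ has $t$ steps and $\Phi$ increases by $g$ at each one. The same is true for the path from $N$ back to $L$. By Lemma \ref{phi} (ii), the two paths coincide, which contradicts $x\neq x'$. \hfill $\Box$

\begin{prop}\label{few}
There are constants $c_0,C>0$ such that, for large $p$, any permutation $u$ of $Y$ that moves at most $c_0|Y|$ vertices moves at most $C\df(u)$ vertices.
\end{prop}
\noindent{\bf Proof.} Let $Z$ be the set of vertices moved by $u$, and let $t$ be an even integer to be chosen. The degrees of the vertices are bounded. So, for all $x$ with at most $C_t\df(u)$ exceptions, $u$ maps the ball of radius $t$ about $x$ onto the ball of radius $t$ about $u(x)$. For such an $x$ in $Z$, a vertex lying in exactly one of the two balls must belong to $Z$. By Proposition \ref{separation}, for at least one of the vertices $x,u(x)\in Z$, a random $t$-quotient lies in $Z$ with probability at least $c$.

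Let $M_t$ be the operator that averages a function over the random $t$-quotients. Since $t$ is even, it is the average over a double coset of $G$. Each vertex belongs to at most two pairs $\{x,u(x)\}$. Taking inner products in $L^2(Y,\mu)$ and using (\ref{oh}), we get
$$c\,\frac{|Z|-C_t\df(u)}{|Y|}\leq(M_t1_Z,1_Z)\leq\mu(Z)\big(\mu(Z)+\Xi(t)\big)\leq C\,\frac{|Z|}{|Y|}\big(c_0+\Xi(t)\big)\,,$$
where $c$ and $C$ do not depend on $t$. Choose $t$ and $c_0$ such that $C(c_0+\Xi(t))\leq c/2$. Then $|Z|\leq2\,C_t\df(u)$. \hfill $\Box$

\section{Arbitrary permutations}

In this section, $u$ is a permutation of $Y$ with $\df(u)\leq|Y|/(\log p)^6$. Put $\rho=\Xi(2)<1$. Let $n$ be the least integer such that $\rho^n\leq p^{-2\delta}$, and put $D=20g^4n$. Thus, $n\asymp D\asymp\log p$.

\subsection{Linearization of $u$ at most vertices}
A vertex $x$ of $Y$ is \emph{good} if $x$ and $u(x)$ are generic and $x$ is at distance $>4$ from all vertices counted by $\df(u)$. A lattice is good if its image in $Y$ is good. By Lemma \ref{generic}, the vertices that are not good have measure $O(D^{-6})$.

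Let $L$ be good and let $L'$ be a lattice over $u(\pi(L))$. The map $\pi$ identifies the balls of radius $3$ about $L$ and $L'$, as induced subgraphs, with balls of $Y$. So $u$ lifts to a unique isomorphism between them. Using these isomorphisms one after another, we can \emph{transport} any walk of good lattices starting at $L$ to a walk starting at $L'$. If two walks of good lattices differ in only one intermediate vertex, their transports have the same end.

Now, assume that $L$ and $L'$ are self-dual. By Lemma \ref{kneser} (i), a chain of good Kneser neighbours is transported in the same way to a chain of Kneser neighbours. Let $v\in L$ be a primitive vector such that $L(v,i)$ is good for $0\leq i\leq D$. The transport of this chain satisfies the hypothesis of Lemma \ref{kneser} (iii), because two Kneser neighbours of a lattice are at distance $4$ exactly when they have no common neighbour. So it has the form $L'(v',i)$, and we define
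$$f(v)=v'\in\PP(L'/\ell^DL')\,.$$
The partial map $f$ depends only on the class of $v$ in $\PP(L/\ell^{2D}L)$. By Lemma \ref{kneser} (ii),
\begin{equation}\label{unit}
\langle v,w\rangle\text{ is a unit}\iff\langle f(v),f(w)\rangle\text{ is a unit.}
\end{equation}

To control orthogonality, choose a symplectic basis of $L$ and consider the triangle
$$\Delta=\{\Lambda_{i,j}\colon 0\leq j\leq i\leq D\}\,,\qquad \Lambda_{i,j}=\Lambda(i+j,i-j,\dots,i-j)\,.$$
The vertex $\Lambda_{i,j}$ is adjacent to $\Lambda_{i+1,j}$ and to $\Lambda_{i,j+1}$. Moreover, $\Lambda_{i,i}=L(e_1,i)$ and $\Lambda_{i,0}=L[\xi_0,i]$, where $\xi_0$ is spanned by $e_1,\dots,e_g$. For $x=\pi(L)$, let $\tau(x)$ be the measure of the set of $h\in K_L$ such that $h\Delta$ contains a lattice that is not good. We say that $x$, or $L$, is \emph{excellent} if $\tau(x)\leq D^{-5/2}$. In particular, an excellent vertex is good.

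If $x$ has law $\mu$, $h$ is random in $K_L$ and $\Lambda_{i,j}$ is self-dual, then $\pi(h\Lambda_{i,j})$ has law $\mu$. Every other vertex of $\Delta$ is adjacent to a self-dual one. Since $\Delta$ has $O(D^2)$ vertices, the mean of $\tau$ is $O(D^{-4})$. Hence,
\begin{equation}\label{excellent}
\mu(\{x\colon x\text{ is not excellent}\})=O(D^{-3/2})\,.
\end{equation}

A \emph{chart} for the pair $(L,L')$ is an element $\varphi\in\GSp(V)$ with $\varphi L=L'$ such that $f(v)$ is defined and equal to $\varphi(v)$ for all primitive vectors $v\in L$, except for a proportion at most $D^{-1/3}$.

\begin{lema}\label{chart}
If $L$ is excellent, the pair $(L,L')$ has a chart.
\end{lema}
\noindent{\bf Proof.} Assume that all lattices of $h\Delta$ are good. The walk $\Lambda_{0,0},\Lambda_{1,0},\Lambda_{1,1},\Lambda_{2,1},\dots,\Lambda_{D,D}$ can be changed inside $\Delta$, one vertex at a time, into the walk that goes straight to $\Lambda_{D,0}$ and then straight to $\Lambda_{D,D}$. The images under $h$ of these two walks therefore have transports with the same end. Hence, the end of the transport of the chain $L(he_1,i)$ is within distance $D$ of the end of the transport of the walk $L[h\xi_0,i]$, where $0\leq i\leq D$.

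Let $v,w\in L$ be primitive vectors with $\langle v,w\rangle=0$, possibly equal. Choose a Lagrangian subspace $\xi$ containing both, and $h_1,h_2\in K_L$ such that
$$h_1e_1=v\,,\qquad h_2e_1=w\,,\qquad h_1\xi_0=h_2\xi_0=\xi\,.$$
For $h\in K_L$ outside a set of measure $2D^{-5/2}$, all lattices of $hh_1\Delta$ and $hh_2\Delta$ are good. Then $f(hv)$ and $f(hw)$ are defined, and the ends $L'(v',D)$ and $L'(w',D)$ of the corresponding chains are within distance $D$ of the same vertex. They contain $\ell^{-D}v'$ and $\ell^{-D}w'$. By (\ref{distance}), we get
$$\langle f(hv),f(hw)\rangle\equiv0\pmod{\ell^D}\,.$$

Together with (\ref{unit}), this shows that, for each set $\cC_v$ of Lemma \ref{staudt}, the map $w\mapsto f(hw)$ is defined and faithful on $\cC_v$ for all $h$ outside a set of measure $O(D^2\cdot D^{-5/2})$. By averaging over the points of $\PP(L/\ell^{2D}L)$, we find one $h$ for which this holds for all $v$, except for a proportion $O(D^{-1/2})$. If $\varphi$ is the similitude that Lemma \ref{staudt} attaches to this map on $\cC_0$, then $\varphi h^{-1}$ is a chart. \hfill $\Box$

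\begin{lema}\label{glue}
Let $L$ and $L_1$ be excellent Kneser neighbours, with transports $L'$ and $L_1'$. If $\varphi$ and $\varphi_1$ are charts for $(L,L')$ and $(L_1,L_1')$, then
$$\varphi^{-1}\varphi_1\in\Z_\ell^\times\big(1+\ell^{D-C}\End(L)\big)\,.$$
\end{lema}
\noindent{\bf Proof.} A fixed positive proportion of the primitive vectors $v\in L$ satisfy $L(v,1)=L_1$. For them, $\ell^{-1}v$ is primitive in $L_1$ and $L_1(\ell^{-1}v,i)=L(v,i+1)$. The map $v\mapsto\ell^{-1}v$ multiplies measures by a constant. So there is a set $U$ of such vectors, of measure at least $c$, such that $v$ is not an exception for $\varphi$ and $\ell^{-1}v$ is not an exception for $\varphi_1$.

For $v\in U$, the chain $L(v,i)$, with $0\leq i\leq D+1$, is good and its transport has the form $L'(v',i)$. Since $\ell L_1'\subset L'$, both $\varphi(v)$ and $\varphi_1(v)$ lie in $\Z_\ell^\times v'+\ell^DL'$. Therefore, $\psi=\varphi^{-1}\varphi_1$ satisfies
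$$\psi(v)\in\Z_\ell^\times v+\ell^DL\quad\text{for all }v\in U\,.$$

The measure of the set of $2g$-tuples of vectors of $L$ whose determinant is divisible by $\ell^k$ tends to $0$ as $k$ grows. Hence, for a constant $k$, there are $v_0,\dots,v_{2g}\in U$ such that any $2g$ of them have a determinant of valuation at most $k$. Write $\psi(v_i)\equiv\lambda_iv_i\pmod{\ell^DL}$ and $v_0=\sum_{i\geq1}a_iv_i$, so that $|\ord_\ell a_i|\leq k$. Then $\sum_{i\geq1}a_i(\lambda_i-\lambda_0)v_i\in\ell^{D-k}L$. This gives $\lambda_i\equiv\lambda_0\pmod{\ell^{D-3k}}$ and, thus, $(\psi-\lambda_0)L\subset\ell^{D-4k}L$. \hfill $\Box$

\subsection{From charts to an isogeny}

\begin{prop}\label{most}
The permutation $u$ coincides with the identity or with $\sigma$ on a set of measure $1-o(1)$.
\end{prop}
\noindent{\bf Proof.} Consider the random walk $L_0,\dots,L_n$ that moves at each step to a uniformly chosen Kneser neighbour. Its image in $Y$ is a reversible Markov chain with stationary measure $\mu$. By (\ref{oh}) and the choice of $n$, its transition probabilities in $n$ steps satisfy
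\begin{equation}\label{mixing}
P_n(x,y)=(1+o(1))\,\mu(y)\quad\text{uniformly in $x$ and $y$.}
\end{equation}
A walk is \emph{excellent} if all its lattices are excellent, and it is \emph{closed} if $\pi(L_n)=\pi(L_0)$.

By (\ref{excellent}), a walk whose origin has law $\mu$ is excellent with probability $1-O(D^{-1/2})$. For each $i$, consider the probability that a walk from $x$ is closed and $L_i$ is not excellent. By cyclic symmetry, the sum of these probabilities over $x$ equals the sum of $P_n(y,y)$ over the vertices $y$ that are not excellent, which is $O(D^{-3/2})$. Summing over $i$ and using (\ref{mixing}), we find a vertex $x$ with the following two properties.
\begin{itemize}
\item[(a)] A walk from $x$ is excellent with probability $1-o(1)$.
\item[(b)] A walk from $x$ is closed and excellent with probability $(1-o(1))\,\mu(x)$.
\end{itemize}

Fix self-dual lattices $L$ and $L'$ over $x$ and $u(x)$, and a chart $\varphi$ for $(L,L')$. Let $L=L_0,\dots,L_n$ be an excellent walk, let $L_0',\dots,L_n'$ be its transport and let $\varphi_n$ be any chart for $(L_n,L_n')$. For $i\leq n$, we have
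\begin{equation}\label{orders}
\ell^{2n}\End(L)\subset\End(L_i)\subset\ell^{-2n}\End(L)\,.
\end{equation}
So Lemmas \ref{chart} and \ref{glue}, applied along the walk, give
\begin{equation}\label{holonomy}
\varphi^{-1}\varphi_n\in\Z_\ell^\times\big(1+\ell^{D-3n}\End(L)\big)\,.
\end{equation}
In particular, $\varphi^{-1}\varphi_n$ stabilizes $L_n$. Thus, $L_n'=\varphi L_n$ and
\begin{equation}\label{end}
u(\pi(L_n))=\pi(\varphi L_n)\,.
\end{equation}

Let $S$ be the set of $\gamma\in\Gamma$ such that $\gamma L$ is the end of an excellent walk from $L$. We claim that $S$ generates $\Gamma$. The subgroup $\Gamma_1$ that it generates contains $\pm1$, which is the stabilizer of $L$ in $\Gamma$. Hence, by (\ref{oh}) applied to $\Gamma_1\backslash G$, the probability that $L_n\in\Gamma_1L$ is at most $\mu(x)/[\Gamma:\Gamma_1]+\rho^n$. Since $\rho^n=o(\mu(x))$, property (b) forces $\Gamma_1=\Gamma$.

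Next, we observe that $\Gamma$ spans $\cR$ over $\Z[1/\ell]$. By strong approximation, it suffices to check that $\cR\otimes\Z_q$ is spanned by its unitary elements for each prime $q\neq\ell$. For $q\neq p$, this holds because $\Sp_{2g}(\F_q)$ acts absolutely irreducibly on $\F_q^{2g}$. For $q=p$, the ring is the ring of $g\times g$ matrices over $\Z_{p^2}\oplus\Z_{p^2}\Pi'$, where $\Pi'$ is a suitable uniformizer. The unitary group contains the permutation matrices and the diagonal matrices with entries of norm one. These generate the ring, because $p$ is odd, the elements of norm one of $\Z_{p^2}$ span $\Z_{p^2}$, and some element of $\Z_{p^2}+\Pi'$ has norm one. It follows that $S$ generates the $\Q$-algebra $\cD$. So there are words $w_1,\dots,w_{4g^2}$ in $S$, of length at most $4g^2$, that form a basis of $\cD$.

For each $\gamma\in S$, choose an excellent walk with $L_n=\gamma L$. Its transport ends at $\gamma'L'$ for some $\gamma'\in\Gamma$, and $\gamma'\varphi\gamma^{-1}$ is a chart for $(\gamma L,\gamma'L')$. We apply (\ref{holonomy}) to this chart. Since $\varphi^{-1}\gamma'\varphi\gamma^{-1}$ lies in $G$, the square of the scalar in (\ref{holonomy}) is $1$ modulo $\ell^{D-3n}$. After changing the sign of $\gamma'$ if necessary, we get
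$$\varphi^{-1}\gamma'\varphi\in\big(1+\ell^{D-4n}\End(L)\big)\,\gamma\,.$$
For a word $w$ of length at most $j$ in $S$, let $w'$ be the corresponding word in the elements $\gamma'$. Then $\ell^{jn}w$ and $\ell^{jn}w'$ are endomorphisms of $x$ and $u(x)$ respectively, and
\begin{equation}\label{words}
\ell^{jn}\big(\varphi^{-1}w'\varphi-w\big)\in\ell^{D-4n}\End(L)\,.
\end{equation}
So $\ell^{jn}(\tr w'-\tr w)$ is an integer divisible by $\ell^{D-4n}$. Its absolute value is at most $4g\,\ell^{jn}$, because the complex eigenvalues of the elements of $\Gamma$ have modulus one. Since $D=20g^4n$, we obtain
\begin{equation}\label{traces}
\tr w'=\tr w\quad\text{for all words of length at most }12g^2\,.
\end{equation}

Let $\iota\colon\cD\to\cD$ be the linear map with $\iota(w_i)=w_i'$. The trace form is nondegenerate, so (\ref{traces}) shows that the $w_i'$ form a basis, and then that $\iota(w)=w'$ for all words of length at most $8g^2$. Hence, $\iota$ is an algebra automorphism and $\iota(\gamma)=\gamma'$ for $\gamma\in S$. By the Skolem-Noether theorem, $\iota$ is the conjugation by some $\beta\in\cD^\times$.

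Since $S$ generates $\Gamma$, we have $\iota(\Gamma)\subset\Gamma$. It follows that $\iota$ commutes with $\dagger$, so that $\beta^\dagger\beta\in\Q^\times$, and that $\beta\cR\beta^{-1}\subset\cR$. This inclusion is an equality because $\cR$ is maximal. The two-sided fractional ideals of $\cR$ are generated by $\Pi$ and the rational primes (cf. \cite[\S 22]{Reiner}). Thus, $\beta=a\,\Pi^\varepsilon\gamma_0$ with $a\in\Q^\times$, $\varepsilon\in\{0,1\}$ and $\gamma_0\in\cR^\times$. The positive rational number $\gamma_0^\dagger\gamma_0$ is a unit of $\Z[1/\ell]$, so $\gamma_0\in\Gamma^+$. By (\ref{frob}),
\begin{equation}\label{beta}
\pi(\beta N)=\sigma^\varepsilon(\pi(N))\quad\text{for all special lattices }N\,.
\end{equation}

It remains to compare $\beta$ with $\varphi$. Put $\psi=\varphi^{-1}\beta$. The elements $\ell^{4g^2n}w_i$ lie in $\End(L)$, and their Gram determinant for the trace form is a nonzero integer of absolute value at most $\ell^{33g^4n}$. So their $\Z_\ell$-span contains $\ell^{17g^4n}\End(L)$. By (\ref{words}), the map $X\mapsto\psi X\psi^{-1}-X$ sends this span into $\ell^{D-4n}\End(L)$. Hence, it sends $\End(L)$ into $\ell^{4n}\End(L)$. By (\ref{orders}), conjugation by $\psi$ preserves the maximal order $\End(L_n)$ for every walk from $L$. This means that $\beta L_n$ and $\varphi L_n$ are homothetic.

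Now, (\ref{end}) and (\ref{beta}) show that $u=\sigma^\varepsilon$ at the end of every excellent walk from $x$. By (a) and (\ref{mixing}), these ends form a set of measure $1-o(1)$. \hfill $\Box$

\vskip 0.2cm
By (\ref{frob}), $\sigma^2$ is the identity. So Proposition \ref{most} shows that $u$ or $\sigma u$ moves only $o(|Y|)$ vertices. Since $\df(\sigma u)=\df(u)$, Proposition \ref{few} gives Theorem \ref{main2}. Taking $\df(u)=0$, we get $\Aut(Y)=\{1,\sigma\}$.

Finally, for $p>71$ there is a supersingular elliptic curve $E'$ with $j(E')\notin\F_p$ (cf. \cite{Ogg}). The decomposition of a principally polarized abelian variety into indecomposable factors is unique, so $\sigma$ moves the vertex $E'\times E^{g-1}$. This completes the proof of Theorem \ref{main}.

\end{document}
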